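# A short proof of arithmeticity for homological representations in genus at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a closed surface of genus at most 3. Lucas proved that the centralizer of $G$ in the mapping class group acts on each rational isotypic component of homology through an arithmetic group. His proof runs through the classification of such actions and settles twelve cases by computer. We give a short proof that uses neither a classification nor a computer. The main point is that a quadratic relation among holomorphic 1-forms has rank at least 3. With one exception, the hyperelliptic involution in genus 3, this forces the period map of an isotypic component to be dominant or constant.

## 1. Introduction

Let $S$ be a closed connected oriented surface of genus $g$. Let $G$ be a finite group acting on $S$ by orientation-preserving homeomorphisms, and let $V$ be an irreducible $\mathbb Q$-representation of $G$. A superscript $G$ denotes fixed points, or the centralizer in the case of a group. Put

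$$U=H_1(S;\mathbb Q)_V\quad\text{(the $V$-isotypic component)},\qquad L=U\cap H_1(S;\mathbb Z).$$

Let $\operatorname{Sp}(L)$ be the group of automorphisms of $L$ that preserve the intersection form. The action on homology gives a homomorphism

$$\Phi_V:\operatorname{Mod}(S)^G\longrightarrow \operatorname{Sp}(L)^G .$$

We denote its image by $\Gamma$. The target is the group of integer points of the algebraic group $\operatorname{Sp}(U)^G$.

**Theorem 1** (Lucas [Lu, Theorems 1.2 and 2.2]). *If $g\le 3$, then for every $G$ and $V$ the group $\Gamma$ is finite or has finite index in $\operatorname{Sp}(L)^G$. In particular $\Gamma$ is arithmetic, that is, it has finite index in the integer points of its Zariski closure.*

**Previous work.** The only earlier proof I know is that of Lucas. It starts from Broughton's classification of actions in genus 2 and 3 [Br]. After the rigid actions are discarded, a table of 35 cases remains. Some of these reduce to lower genus. Others follow from theorems of A'Campo [AC], Deligne and Mostow [DM, Mo], Looijenga [Lo] and McMullen [Mc]. Five are treated individually. The last twelve are settled by developing an algorithm for the action of lifted Dehn twists on homology, and running it together with a coset enumeration.

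**What is new.** We replace the classification, the case-by-case arithmeticity theorems and the computations by one lemma of linear algebra (Lemma 3). We never need to determine the character of $H_1(S;\mathbb Q)$ or the type of the group $\operatorname{Sp}(U)^G$. The argument depends on the size of $U$ rather than on the genus, so it also proves the following.

**Theorem 2.** *Let $g$ be arbitrary. Then $\Gamma$ is finite or has finite index in $\operatorname{Sp}(L)^G$ if either*

1. *$\dim U\le 4$, or*
2. *$\dim U=6$ and $\dim V>1$.*

This contains Theorem 1 except when $g=3$ and $G$ is trivial or generated by a hyperelliptic involution. The hyperelliptic case is due to A'Campo. Lucas quotes it, and we include a short proof so that no case of Theorem 1 in genus 2 or 3 is assumed. The substantial results that we do quote are the general facts on moduli spaces listed in §2. They are independent of $G$ and hold in every genus.

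**Sources of ideas.** Comparing the $G$-fixed loci in Teichmüller space and Siegel space by means of invariant quadrics is a known way to construct Shimura subvarieties. See Frediani–Ghigi–Penegini [FGP] and, for Prym varieties, Colombo–Frediani–Ghigi–Penegini [CFGP]. Landesman, Litt and Sawin [LLS] use the derivative of the period map to find the identity component of the Zariski closure of $\Gamma$ when $S/G$ has large genus. Lemmas 4 and 5 below are standard.

## 2. Background

We may assume that $U\neq0$ and that $G$ acts faithfully on $S$. We identify $H_1(S)$ with $H^1(S)$ by Poincaré duality, and write $\langle\ ,\ \rangle$ for the intersection form.

Let $X$ be a $G$-invariant complex structure on $S$, with canonical bundle $K$. One exists, by pulling back a complex structure from $S/G$. The projection onto $U$ is given by a central idempotent $e\in\mathbb Q[G]$, which preserves the Hodge decomposition of $X$. Hence

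$$U_{\mathbb C}=W_X\oplus\overline{W_X},\qquad\text{where } W_X=e\,H^0(X,K). \tag{1}$$

The intersection form vanishes on $W_X$, and $i\langle\alpha,\bar\alpha\rangle>0$ for nonzero $\alpha\in W_X$. So the form is nondegenerate on $U$, and $\dim_{\mathbb Q} U=2\dim_{\mathbb C} W_X$.

If $g=1$, it follows that $U=H_1(S;\mathbb Q)$. Then $\Phi_V$ is onto, because $\operatorname{Mod}(S)=\operatorname{SL}_2(\mathbb Z)$. From now on we assume $g\ge2$.

We use the following classical facts.

**(A) Moduli of curves** [FM, Chapters 6, 11, 12; ACG, Chapters XIV–XVI]. The Teichmüller space $\mathcal T$ of $S$ is a complex manifold with cotangent space $H^0(X,K^2)$ at $X$. Any two points are joined by a unique Teichmüller geodesic, and $\operatorname{Mod}(S)$ acts by holomorphic isometries. The kernel $\operatorname{Mod}[3]$ of the action on $H_1(S;\mathbb Z/3)$ acts freely and properly discontinuously. The quotient $M=\operatorname{Mod}[3]\backslash\mathcal T$ is a smooth quasi-projective variety on which $\operatorname{Mod}(S)$ acts algebraically.

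**(B) Moduli of abelian varieties.** The Siegel space $\mathfrak H$ of $U$ is the set of Lagrangian subspaces $W\subset U_{\mathbb C}$ on which $i\langle\alpha,\bar\alpha\rangle$ is positive definite. Any two points are joined by a unique geodesic, and $\operatorname{Sp}(L)$ acts by holomorphic isometries. The kernel $\operatorname{Sp}(L)[3]$ of the action on $L/3L$ acts freely and properly discontinuously. The quotient $N=\operatorname{Sp}(L)[3]\backslash\mathfrak H$ is a smooth quasi-projective variety [BB]. Every holomorphic map from a smooth quasi-projective variety to $N$ is algebraic [Bo, Theorem 3.10]. In particular $\operatorname{Sp}(L)$ acts algebraically on $N$.

**(C) Rauch's formula for the derivative of the periods** [ACG, Chapter XI]. The subspace $H^0(X,K)\subset H^1(S;\mathbb C)$ depends holomorphically on $X\in\mathcal T$. Let $X_t$ be a path in $\mathcal T$ with initial velocity $\xi$, and let $\alpha_t\in H^0(X_t,K)$ vary smoothly. Then

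$$\langle\dot\alpha_0,\beta\rangle=c\,\xi(\alpha_0\beta)\qquad\text{for all }\beta\in H^0(X_0,K),$$

where $c\ne0$ is a universal constant.

A holomorphic action of a finite group can be linearized near a fixed point. Its fixed set is therefore a complex submanifold, whose tangent and cotangent spaces are the invariants in those of the ambient manifold. The fixed sets $\mathcal T^G$ and $\mathfrak H^G$ are nonempty, since they contain $X$ and $W_X$. They are connected, by uniqueness of geodesics.

The group $G$ acts holomorphically on every $X\in\mathcal T^G$, so (1) holds for all such $X$. Multiplication of 1-forms defines a linear map

$$\mu_X:(\operatorname{Sym}^2W_X)^G\longrightarrow H^0(X,K^2)^G .$$

## 3. The multiplication map is injective or zero

**Lemma 3.** *Under either hypothesis of Theorem 2, the map $\mu_X$ is injective or zero for each $X\in\mathcal T^G$.*

*Proof.* Write $W=W_X$, so that $\dim W\le3$. Suppose that $\mu_X$ is neither injective nor zero. We show that $\dim U=6$ and $\dim V=1$.

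Choose $q,q'\in(\operatorname{Sym}^2W)^G$ with $q\neq0$, $\mu_X(q)=0$ and $\mu_X(q')\ne0$. Regard them as $G$-equivariant maps $W^*\to W$.

A symmetric tensor of rank 1 or 2 over $\mathbb C$ is a product of two nonzero vectors, and a product of two nonzero holomorphic 1-forms on $X$ is nonzero. So $q$ has rank at least 3. Thus $\dim W=3$, $\dim U=6$, and $q$ is an isomorphism. Since $\overline W\cong W^*$ as representations of $G$, equation (1) gives

$$U_{\mathbb C}\cong W\oplus W. \tag{2}$$

The equivariant endomorphism $q'q^{-1}$ of $W$ is not a scalar, so $W$ is reducible by Schur's lemma. Having dimension 3, it has a one-dimensional summand. Let $\chi$ be the character of this summand, and let $n$ be the order of $\chi$.

The irreducible rational representation whose complexification contains $\chi$ is the cyclotomic field $\mathbb Q(\zeta_n)$, with $G$ acting through $\chi$. So this representation is $V$. It has dimension $\varphi(n)$, and $\chi$ occurs exactly once in $V_{\mathbb C}$. Therefore $U\cong V^m$, where $m$ is the multiplicity of $\chi$ in $U_{\mathbb C}$. By (2), $m$ is even, so $\varphi(n)=6/m$ is odd. The only odd value of Euler's function is 1. Hence $\dim V=1$. ∎

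## 4. From the multiplication map to the monodromy

We need two facts about covering spaces. For the first, compare [No, Lemma 1.5].

**Lemma 4.** *Let $f:B\to A$ be a morphism of smooth connected quasi-projective complex varieties, with surjective differential at some point $b$. Then $f_*\pi_1(B)$ has finite index in $\pi_1(A)$.*

*Proof.* Cut $B$ by $\dim B-\dim A$ general hyperplanes through $b$, and let $Z$ be the irreducible component through $b$. Then $f|_Z$ is a local biholomorphism at $b$, so it is a dominant map of varieties of the same dimension. It therefore restricts to a finite unramified covering $Z'\to A'$ over a dense Zariski open set $A'\subset A$. The image of $\pi_1(Z')$ has finite index in $\pi_1(A')$. The map $\pi_1(A')\to\pi_1(A)$ is onto, because $A\setminus A'$ has real codimension at least 2. Finally, $Z'\to A$ factors through $B$. ∎

**Lemma 5.** *The manifold $\mathcal T^G$ is a Galois covering, with group $\operatorname{Mod}[3]^G$, of a connected component $B$ of $M^G$. Likewise $\mathfrak H^G$ is a Galois covering, with group $\operatorname{Sp}(L)[3]^G$, of a connected component $A$ of $N^G$.*

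*Proof.* The two proofs are identical, so we give the first. Let $B$ be the component of $M^G$ that contains the image of the connected set $\mathcal T^G$. Take a path in $B$ and a lift starting in $\mathcal T^G$. Every $G$-translate of this lift is a lift with the same starting point, so the lift stays in $\mathcal T^G$. Thus $\mathcal T^G$ is a component of the preimage of $B$. It is therefore a Galois covering of $B$, whose group is the stabilizer of $\mathcal T^G$ in $\operatorname{Mod}[3]$.

This stabilizer contains $\operatorname{Mod}[3]^G$. Conversely, let $\delta$ lie in the stabilizer and let $\sigma\in G$. Then $\delta^{-1}\sigma\delta\sigma^{-1}$ lies in $\operatorname{Mod}[3]$ and fixes $\mathcal T^G$ pointwise. Since $\operatorname{Mod}[3]$ acts freely, this commutator is trivial. ∎

**Proposition 6.**

1. *If $\mu_X$ is injective for some $X\in\mathcal T^G$, then $\Gamma$ has finite index in $\operatorname{Sp}(L)^G$.*
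2. *If $\mu_X=0$ for all $X\in\mathcal T^G$, then $\Gamma$ is finite.*

*Proof.* Consider the period map

$$P:\mathcal T^G\to\mathfrak H^G,\qquad X\mapsto W_X .$$

It is holomorphic and equivariant with respect to $\Phi_V$. The tangent space of $\mathfrak H$ at $W$ is $(\operatorname{Sym}^2W)^*$: the initial velocity of a path $W_t$ is the symmetric form $(\alpha_0,\beta)\mapsto\langle\dot\alpha_0,\beta\rangle$, where $\alpha_t\in W_t$. So (C) says that the dual of $dP_X$ is $c\,\mu_X$.

(1) The components $B$ and $A$ of Lemma 5 are smooth connected quasi-projective varieties, because $G$ acts algebraically on $M$ and $N$. The lattice $L$ is a direct summand of the abelian group $H_1(S;\mathbb Z)$, so $\Phi_V$ maps $\operatorname{Mod}[3]^G$ into $\operatorname{Sp}(L)[3]^G$. Hence $P$ descends to a holomorphic map $f:B\to A\subset N$, which is algebraic by (B).

The connected coverings of Lemma 5 give a commutative square with surjective vertical arrows:

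$$\begin{array}{ccc}
\pi_1(B)&\xrightarrow{\ f_*\ }&\pi_1(A)\\
\downarrow&&\downarrow\\
\operatorname{Mod}[3]^G&\xrightarrow{\ \Phi_V\ }&\operatorname{Sp}(L)[3]^G .
\end{array}$$

Since $\mu_X$ is injective, $df$ is surjective at the image of $X$. By Lemma 4 the image of the top arrow has finite index, and hence so does the image of the bottom arrow. Finally, $\operatorname{Sp}(L)[3]^G$ has finite index in $\operatorname{Sp}(L)^G$.

(2) Here $dP=0$ and $\mathcal T^G$ is connected, so $P$ is constant. Thus $\Gamma$ fixes a point of $\mathfrak H$. It therefore meets $\operatorname{Sp}(L)[3]$ trivially, and so it is finite. ∎

**Proof of Theorem 2.** By Lemma 3, either $\mu_X$ is injective for some $X$ or it is zero for all $X$. Apply Proposition 6. ∎

## 5. Proof of Theorem 1

Let $g\le3$. The dimension of $U$ is even and at most 6. By Theorem 2 we may assume that $\dim U=6$ and $\dim V=1$. Then $g=3$, $L=H_1(S;\mathbb Z)$, and $G$ acts on $L$ by the scalars $\pm1$. In particular $\operatorname{Sp}(L)^G=\operatorname{Sp}_6(\mathbb Z)$.

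We show that $\Gamma$ contains the level 2 congruence subgroup. This is A'Campo's theorem [AC] in genus 3. Write $T_v$ for the transvection $x\mapsto x+\langle x,v\rangle v$. For any symplectic basis, the level 2 subgroup is generated by the $T_v^2$ with $v$ a basis vector or a sum of two distinct basis vectors [Mu, Proposition A3; see also BM, §3]. As in [BM], we realize these generators.

A finite group of orientation-preserving homeomorphisms of $S$ acts faithfully on homology [FM, Theorem 6.8]. So $G$ is trivial or is generated by an involution acting as $-1$. In the second case $H_1(S/G;\mathbb Q)=0$, so $S/G$ is a sphere and the involution is hyperelliptic. In both cases $\operatorname{Mod}(S)^G$ contains the centralizer of a hyperelliptic involution.

Join the eight branch points of this involution by an embedded path made of seven arcs. The preimages of the arcs form the standard chain of invariant simple closed curves $c_1,\dots,c_7$, and the Dehn twists about them lie in $\operatorname{Mod}(S)^G$. In a suitable symplectic basis $a_i,b_i$, their homology classes are

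$$b_1,\quad a_1,\quad b_1-b_2,\quad a_2,\quad b_2-b_3,\quad a_3,\quad b_3. \tag{3}$$

Let $R=\{v\in L: T_v^2\in\Gamma\}$. This set is invariant under $\Gamma$ and under $v\mapsto -v$, and it contains the vectors (3).

By the chain relation [FM, Proposition 4.12], the fourth power of the product of the twists about $c_i,c_{i+1},c_{i+2}$ is the product of the twists about the two boundary curves of a regular neighbourhood of their union. Up to sign, both boundary curves have the class $[c_i]\pm[c_{i+2}]$ that is orthogonal to $[c_{i+1}]$. Taking $i=1,2,3,4$, we see that $R$ contains

$$b_2,\quad a_1+a_2,\quad b_1-b_3,\quad a_2+a_3. \tag{4}$$

It also contains $a_2+b_2=T_{a_2}^{-1}(b_2)$.

The elements $T_{a_1},T_{b_1},T_{a_3},T_{b_3}$ of $\Gamma$ generate $\operatorname{SL}_2(\mathbb Z)\times1\times\operatorname{SL}_2(\mathbb Z)$. Apply this group to the vectors (3) and (4) and their negatives. We find that $R$ contains

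$$x,\quad z,\quad x+z,\quad x+a_2,\quad x+b_2,\quad z+a_2,\quad z+b_2$$

for all primitive $x\in\mathbb Za_1+\mathbb Zb_1$ and $z\in\mathbb Za_3+\mathbb Zb_3$. Together with $a_2$, $b_2$ and $a_2+b_2$, these include every basis vector and every sum of two distinct basis vectors. So $\Gamma$ contains the level 2 subgroup, and it has finite index in $\operatorname{Sp}_6(\mathbb Z)$.

This proves that $\Gamma$ is always finite or of finite index. In the first case $\Gamma$ is its own Zariski closure. In the second case the integer points of its Zariski closure lie between $\Gamma$ and $\operatorname{Sp}(L)^G$. In both cases $\Gamma$ is arithmetic. ∎

## 6. A further consequence

Lucas [Lu, §1] asks whether there is an action, in any genus, for which the target group is $\operatorname{SL}_2(\mathbb Q)$ but $\Gamma$ is not commensurable with $\operatorname{SL}_2(\mathbb Z)$. Proposition 6 shows that this can happen only when $\Gamma$ is finite.

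**Corollary 7.** *In any genus, if the $\mathbb Q$-algebraic group $\operatorname{Sp}(U)^G$ has dimension at most 3, then $\Gamma$ is finite or has finite index in $\operatorname{Sp}(L)^G$.*

*Proof.* The complexified Lie algebra of this group is $(\operatorname{Sym}^2U_{\mathbb C})^G$. By (1), it contains the direct sum of $(\operatorname{Sym}^2W_X)^G$ and its complex conjugate. So the source of $\mu_X$ has dimension at most 1, and each $\mu_X$ is injective or zero. Apply Proposition 6. ∎
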